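# Non-universal bound states of two heavy fermions and one light particle from pair forces alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two identical fermions of mass $M$ that interact with a particle of mass $m$ through a local short-range potential, at mass ratios $\kappa=M/m$ below the Efimov threshold. Non-universal trimers have been described in this regime by imposing a three-body boundary condition. We determine when the pair potential generates them by itself, with no zero-range or adiabatic approximation. For every potential at its first $s$-wave resonance, they become bound at a discrete set of mass ratios. At each such threshold a level cuts through the universal spectrum. At all other mass ratios the Kartavtsev–Malykh energies are recovered, with a power-law error bound. Every mass ratio below $13.607$ is a threshold for some potential, and a barrier can bind arbitrarily many non-universal trimers. In contrast, no purely attractive central potential binds one for $\kappa\le1.3$. All results concern the $1^-$ sector.

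## I. Introduction

Two-component Fermi gases with a large scattering length $a_s$ are usually described by zero-range interactions. For unequal masses this description can fail already for three particles, even below the mass ratio $\kappa_c\approx13.607$ at which Efimov states appear. It is therefore important to know for which forces and mass ratios it fails.

Earlier work has followed two routes. The first starts from zero-range pair interactions. Kartavtsev and Malykh [1] found universal trimers for $\kappa>8.173$, and Endo *et al.* [2] followed them toward the Efimov regime using a momentum cutoff. Safavi-Naini *et al.* [3] imposed a short-range phase on the lowest adiabatic channel and found a non-universal state that cuts through the universal ones. The dependence on a three-body parameter has since been calculated with coupled channels [4] and in a contact model [5]. Zero-range Hamiltonians were constructed rigorously in Refs. [6,7] and analyzed in Ref. [8]. Throughout this route the short-range three-body physics is an input.

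The second route treats particular potentials. Nishida *et al.* [9] tuned a three-body resonance for $8.62<\kappa<\kappa_c$ with a heavy-heavy force. Blume and Daily [10] found one numerically at $\kappa\approx12.314$ for a Gaussian heavy-light potential. Gandolfi and Carlson [11] found that its position depends on the potential. Naidon *et al.* [12] observed numerically that several models approach the universal energy. Basti and Teta [13] proved that resonant attractive potentials bind only finitely many trimers for $\kappa<\kappa_c$.

Here we prove the level crossing of Ref. [3] for the full Schrödinger equation with local pair forces, and we determine where it can occur. The main tool is that the Hamiltonian is affine in $M/(M+m)$ at fixed two-body physics. This forces every zero-energy three-body solution to become a bound state when $\kappa$ increases.

Section II defines the Hamiltonian and states the results. Section III sets up the Faddeev equation and proves two estimates. Section IV proves the results, and Sec. V concludes.

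## II. System Hamiltonian

Let $x_1,x_2$ be the positions of the fermions relative to the third particle. We set the range $r_0$ and $\hbar^2/(2\mu_{\rm 2b})$ to one, where $\mu_{\rm 2b}$ is the pair reduced mass. With $\sigma=\kappa/(1+\kappa)$ and $c=\sqrt{1-\sigma^2}$,

$$H=H_0+gV(x_1)+gV(x_2),\qquad H_0=-\Delta_1-\Delta_2-2\sigma\nabla_1\!\cdot\!\nabla_2 .\tag{1}$$

We work on antisymmetric functions with $L^\Pi=1^-$ and a fixed projection of $L$. We write $H[\psi]=\langle\psi,H\psi\rangle$.

We call a real radial potential *admissible* if

- $\|V\|=\sup(1+r)^6|V(r)|$ is finite, and
- $(-\Delta+V)f=0$ has a regular positive solution with $rf\to(4\pi)^{-1/2}$.

The potential may change sign. The identity

$$\langle\psi,(-\Delta+V)\psi\rangle=\int f^2|\nabla(\psi/f)|^2\tag{2}$$

shows that $V$ is at its first $s$-wave resonance. We detune it by setting $g^{-1}=1-\epsilon/\|\nabla f\|^2$ with small $\epsilon\ge0$. By Eq. (7) below, $a_s=\epsilon^{-1}+O(1)$, and the dimer binding energy is $E_{\rm 2b}=\epsilon^2[1+O(\epsilon)]$.

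Let $n(\kappa,V)$ be the number of negative eigenvalues of $H$ at $\epsilon=0$. These are the non-universal trimers, whose energies are set by $r_0$. We call $\kappa$ a *threshold* of $V$ if $n(\kappa',V)>n(\kappa,V)$ for all $\kappa'>\kappa$.

Let $H^z$ be the zero-range Hamiltonian of Ref. [6] with $a_s=1/\epsilon$, which has no three-body parameter. We use the following facts from Theorems 2.3–2.6 of Ref. [8]. The essential spectrum of $H^z$ starts at $-\epsilon^2$. Below it lie finitely many eigenvalues $\epsilon^2e_1\le\dots\le\epsilon^2e_N$, the universal trimers. Each $e_j$ decreases strictly with $\kappa$, and $N\ge1$ for $8.587\lesssim\kappa<\kappa_c$.

Finally, with $Q_1$ the Legendre function of the second kind, define

$$X_0(\tau)=\frac{Q_1(\cosh\tau/\sigma)}{\pi\sigma c},\qquad \Lambda(\gamma)=\int X_0(\tau)e^{\gamma\tau}d\tau .\tag{3}$$

The function $\Lambda$ is even and increases on $[0,2)$. The condition $\kappa<\kappa_c$ is $\Lambda(0)<1$. The root $s$ of $\Lambda(s)=1$ is the lowest hyperangular eigenvalue at unitarity [4], called $s_0(0)$ in Ref. [3]. It equals $1/2$ at $\kappa\approx12.313$.

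**Theorem 1.** Let $V$ be admissible and $0<\kappa<\kappa_c$.

(a) The number $n(\kappa,V)$ is finite, nondecreasing in $\kappa$, and zero for small $\kappa$. Each interval $(0,\kappa']$ with $\kappa'<\kappa_c$ contains only finitely many thresholds.

(b) Suppose $\kappa$ is not a threshold, and let $0<\gamma<\min(s,1/2)$. As $\epsilon\to0$, the lowest $n$ eigenvalues $E_i$ of $H$ tend to those at $\epsilon=0$. The next $N$ satisfy

$$E_{n+j}/E_{\rm 2b}=e_j+O\big((r_0/a_s)^{2\gamma}\big),\tag{4}$$

and any further discrete eigenvalue has $E/E_{\rm 2b}\to-1$. For $K=\nu\epsilon$ with $\nu$ fixed and large,

$$K^2\big\|(H+K^2)^{-1}-(H^z+K^2)^{-1}\big\|=O(\epsilon^{2\gamma}+\epsilon^{1/2}).\tag{5}$$

(c) Suppose $\kappa$ is a threshold. For every $e<-1$ there are mass ratios $\kappa_\epsilon\to\kappa$ at which $H$ has the eigenvalue $eE_{\rm 2b}$.

**Theorem 2.** Fix any $\kappa\in(0,\kappa_c)$, any admissible $V$, and any spherical shell. There is a continuous family of admissible potentials $V_\lambda$, $\lambda\ge0$, with $V_0=V$ and $V_\lambda=V$ outside the shell, such that $n(\kappa,V_\lambda)\to\infty$. The chosen $\kappa$ is a threshold of $V_\lambda$ for an unbounded set of $\lambda$.

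**Theorem 3.** If $V\le0$ is admissible and $\kappa\le1.3$, then $n(\kappa,V)=0$.

## III. Faddeev Treatment

We combine the two-body threshold expansion of Ref. [14] with the rescaling of the resonant channel used in proofs of the Efimov effect [13,15]. Constants $C$ are locally uniform in $\sigma$ and $V$.

### A. Integral equation

Put $w=(1+r)^{-3}$ and $v\psi=(w\psi,w\psi)\in\mathfrak h=L^2(\mathbb R^3)^2$. Choose $C_0>\|V\|$ and set $J={\rm diag}(C_0-V/w^2,-C_0)$. Then $V=-v^*Jv$, and $J$ is invertible. The two-body problem is described by

$$D(\omega)=g^{-1}J^{-1}-v(-\Delta+\omega^2)^{-1}v^* .\tag{6}$$

At $g=1$ this operator is invertible for $\omega>0$. At $g=1$ and $\omega=0$ it is a Fredholm operator $D_0$, whose kernel is spanned by $\varphi=Jvf$ according to Eq. (2).

Let $Q$ project onto $\varphi^\perp$, where $QD_0Q$ is invertible. We have $\langle\varphi,J^{-1}\varphi\rangle=\|\nabla f\|^2$ and $\int v^*\varphi=\sqrt{4\pi}$. Expanding the kernel $e^{-\omega|x-x'|}/(4\pi|x-x'|)$ gives

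$$\langle\varphi,D(\omega)\varphi\rangle=\omega-\epsilon+O(\omega^2),\qquad D(\omega)=D_0+O(\omega+\epsilon).\tag{7}$$

The Jacobi coordinates $x=x_1$ and $y=(x_2-\sigma x_1)/c$ have momenta $k$ and $p$, and $H_0=k^2+p^2$. The fermion exchange $P$ maps $(k,p)$ to $(k',q)=(\sigma k+cp,\,ck-\sigma p)$. At energy $-K^2$ we write

$$R_0=(H_0+K^2)^{-1},\qquad \omega_p=\sqrt{p^2+K^2},\qquad \bar\omega_p=\min(\omega_p,1),$$

$$S(p)=\bar\omega_p^{-1/2}\|\varphi\|(1-Q)+Q .$$

Let $\mathcal K$ be the $1^-$ subspace of $L^2(\mathbb R^3_p;\mathfrak h)$. We call the component along $\varphi/\|\varphi\|$ *resonant* and label it by $r$.

With $\mathcal V=\sqrt2\,Sv$ and $\mathcal J=g^{-1}SJ^{-1}S$, we have $H=H_0-\mathcal V^*\mathcal J^{-1}\mathcal V$. Define $\Gamma=\mathcal VR_0$ and

$$T=\mathcal J-\mathcal VR_0\mathcal V^*=SD(\omega_p)S+Y .$$

For $K>0$, whenever $T$ is invertible,

$$(H+K^2)^{-1}=R_0+\Gamma^*T^{-1}\Gamma .\tag{8}$$

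The exchange term $Y=SvR_0Pv^*S$ has the kernel

$$Y(p,q)=\frac{S(p)|\eta_k\rangle\langle\eta_{k'}|S(q)}{c\,(p^2+q^2+2\sigma p\cdot q+c^2K^2)},\qquad \eta_k=(2\pi)^{-3/2}ve^{ik\cdot x},\tag{9}$$

where $k=(q+\sigma p)/c$ and $k'=(p+\sigma q)/c$. The norm of $\eta_k$ does not depend on $k$. Also $\langle\varphi,\eta_k\rangle=\chi(k)/(\sqrt2\pi)$, with $|\chi-1|\le C\min(k^2,1)$.

The resolvent of $H^z$ [6,8] is Eq. (8) with only the resonant component and with

$$\Gamma^zh(p)=\frac1{\pi\sqrt{\omega_p}}\int\frac{\hat h(k,p)\,d^3k}{k^2+\omega_p^2},\qquad T^z=1-\frac\epsilon{\omega_p}-X .$$

Here $-X$ is the resonant block of Eq. (9) with $\chi=1$ and $\bar\omega$ replaced by $\omega$. We represent a radial function $\xi(p)$ by $p^{3/2}\xi$, with measure $d\ln p$. Angular integration then gives the positive kernel

$$X(p,q)=\frac1{\pi\sigma c}\sqrt{\frac{pq}{\omega_p\omega_q}}\;Q_1\!\Big(\frac{p^2+q^2+c^2K^2}{2\sigma pq}\Big).$$

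Since $Q_1$ decreases and $p\le\omega_p$, for $0\le\gamma\le1/2$ we have

$$\omega_p^\gamma X(p,q)\,\omega_q^{-\gamma}\le(p/q)^\gamma X_0(\ln p/q).$$

Hence $\|\omega^\gamma X\omega^{-\gamma}\|\le\Lambda(\gamma)$.

Fix $0<\gamma<\min(s,1/2)$ and $\nu$ with $1/\nu<1-\Lambda(\gamma)$. From now on $\nu\epsilon\le K\le1/2$, including the case $K=\epsilon=0$. The Neumann series gives

$$\|(T^z)^{-1}\|+\|\omega^\gamma(T^z)^{-1}\omega^{-\gamma}\|\le C,\tag{10}$$

and $T^z$ is uniformly positive.

### B. Two estimates

Put $T^\sharp=T^z\oplus QD_0Q$ and $Z=T-T^\sharp$.

**Lemma 1.** $\|Z\bar\omega^{-\gamma}\|+\|\bar\omega^{-\gamma}Z_{rr}\bar\omega^{-\gamma}\|\le C$.

*Proof.* Consider first the part of $Z$ that is diagonal in $p$. For $\omega_p\le1$, Eq. (7) shows that its resonant block is $O(\omega_p)$ and that its other blocks are $O(\omega_p^{1/2})$. For $\omega_p>1$ it is bounded. This suffices, because $\gamma<1/2$.

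For the exchange part, call a momentum low if $\omega\le1$ and high otherwise. The high-high block is bounded, since $S$ and $R_0$ are bounded there. The other weighted blocks are Hilbert–Schmidt:

- For $p$ low and $q$ high, the weighted kernel is at most $Cp^{-1/2-\gamma}q^{-2}$.
- For both low, the resonant block of $Z$ contains the factor $\chi(k)\chi(k')-1=O(p^2+q^2)$. With both weights it is at most $C(pq)^{-1/2-\gamma}$.
- For both low, the remaining blocks with one weight are at most $C\min(p,q)^{-1/2-\gamma}/(p^2+q^2)$.

Each bound is square integrable on its region for $\gamma<1/2$. ∎

Let $T_0$ denote $T$ at $K=\epsilon=0$. It is bounded and self-adjoint. Its kernel $\mathcal N$ consists of the solutions in $\mathcal K$ of the zero-energy Faddeev equation.

**Lemma 2.** Let $\sigma_i\to\sigma$ with $0\le\kappa<\kappa_c$, let $V_i\to V$ be admissible, and let $K_i\to0$. Suppose that $u_i$ is bounded and that $T_iu_i\to j$. Then a subsequence of $u_i$ converges in norm to some $u$ with $T_0u=j$.

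*Proof.* Split momentum space at a small fixed $p=\rho$, with projections $1_<$ and $1_>$. Write

$$T=T^\flat+T^{\rm c},\qquad T^\flat=1_<T1_<+1_>SDS1_> .$$

By Lemma 1, $1_<T1_<$ differs from $1_<T^\sharp1_<$ by $O((\rho+K)^\gamma)$. It therefore has a uniformly bounded inverse. So does $1_>SDS1_>$ for small $\epsilon$, because $D(\omega)$ is invertible for $\omega\ge\rho$ and tends to $g^{-1}J^{-1}$ at infinity.

All kernels converge pointwise. The low-low exchange kernel is dominated by $C(pq)^{-1/2}/(p^2+q^2)$, which defines a bounded operator by the Schur test. Hence $T_i^\flat$ converges strongly, and so does its inverse.

The remainder $T^{\rm c}=Y-1_<Y1_<$ is compact and converges in norm. Its mixed blocks are dominated by a square-integrable kernel, as in Lemma 1. The same holds for its high-high block restricted to $p,q<p_{\max}$. The rest of that block has norm $O(p_{\max}^{-2})$, because of the factor $R_0$.

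Now choose a weakly convergent subsequence of $u_i$ and use $u_i=(T_i^\flat)^{-1}(T_iu_i-T_i^{\rm c}u_i)$. ∎

Lemma 2 has two consequences. First, $\dim\mathcal N<\infty$. Second, if $\mathcal N=\{0\}$, there are $K_0>0$ and a neighborhood of $(\sigma,V)$ in which

$$\|T^{-1}\|\le C\qquad\text{for }\nu\epsilon\le K\le K_0 .\tag{11}$$

Otherwise a sequence of approximate null vectors would converge to a nonzero element of $\mathcal N$.

## IV. Analytical Treatment

Section IV A shows that the thresholds are exactly the mass ratios with $\mathcal N\ne\{0\}$. Section IV B obtains the spectrum at large $a_s$. Sections IV C and IV D treat barriers and attractive potentials.

### A. Thresholds

Here $\epsilon=0$, and we display the dependence on $\sigma$. For $\sigma'>\sigma>0$,

$$H(\sigma')=\frac{\sigma'}\sigma H(\sigma)-\Big(\frac{\sigma'}\sigma-1\Big)H(0).\tag{12}$$

With $F=f(x_1)f(x_2)$, Eq. (2) gives

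$$H(0)[\Psi]=\int F^2|\nabla(\Psi/F)|^2\ge0 .\tag{13}$$

Thus $n$ is nondecreasing. By the Hunziker–van Winter–Zhislin theorem, the negative spectrum is discrete.

*Step 1: $n$ is finite.* Consider $1^-$ antisymmetric functions $h$ with $\hat h\in C_c^\infty(\mathbb R^6\setminus\{0\})$. As $K\to0$, $\Gamma h$ converges in norm to a limit $\Gamma_0h$.

Suppose $u\in\mathcal N$ is orthogonal to every $\Gamma_0h$. Then $(1-P)v^*Su$ vanishes as a function of the momenta. The equation $T_0u=0$ reduces to $\mathcal Ju=0$, so $u=0$. We can therefore choose $h_1,\dots,h_d$, with $d=\dim\mathcal N$, such that the pairing of the $\Gamma_0h_a$ with $\mathcal N$ is nonsingular.

If $n=\infty$, the restriction of the form of $H$ to $\{h_a\}^\perp$ has eigenvalues $-K_i^2\to0$. Its eigenfunctions satisfy $(H+K_i^2)\psi_i=h^{(i)}$, where $h^{(i)}=\sum_a\alpha_a^{(i)}h_a$. With $u_i=\mathcal J^{-1}\mathcal V\psi_i$, the equation and the constraints become

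$$Tu_i=\Gamma h^{(i)},\qquad \langle h_a,R_0h^{(i)}\rangle+\langle\Gamma h_a,u_i\rangle=0 .$$

Normalize by $\|u_i\|+|\alpha^{(i)}|=1$. Lemma 2 gives a nonzero limit $(u,\alpha)$ with $T_0u=\sum_a\alpha_a\Gamma_0h_a$. Pairing this equation with $\mathcal N$ gives $\alpha=0$. Then $u\in\mathcal N$, and the constraints give $u=0$. This is a contradiction.

*Step 2: if $\mathcal N=\{0\}$, then $n$ is locally constant in $(\sigma,V)$.* By Eqs. (8) and (11), no nearby Hamiltonian has an eigenvalue in $[-K_0^2,0)$. The number of eigenvalues below $-K_0^2$ is stable by regular perturbation theory.

*Step 3: if $\mathcal N\ne\{0\}$, then $n$ jumps.* Let $\mathcal B$ be the span of the negative-energy eigenfunctions of $H(\sigma)$. For $(\psi,u)$ on the unit sphere of $\mathcal B\oplus\mathcal N$, set

$$\Psi_K=\psi+\Gamma^*u .$$

As $K\to0$ we have $Tu\to0$. The operators $\mathcal J^{-1}$ and $\mathcal V^*\mathcal J^{-1}$ are uniformly bounded, since $S^{-1}$ is. Therefore

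$$(H+K^2)\Gamma^*u=\mathcal V^*\mathcal J^{-1}Tu\to0,\tag{14}$$

$$(H+K^2)[\Gamma^*u]=\langle u,Tu\rangle-\langle Tu,\mathcal J^{-1}Tu\rangle\to0 .$$

Since $H[\psi]\le0$, it follows that $H(\sigma)[\Psi_K]\le o(1)$, uniformly on the sphere.

We claim that $H(0)[\Psi_K]$ stays bounded away from zero. Suppose it tends to zero along a sequence $K\to0$ on which the unit vectors converge to $(\psi,u)$.

The function $\Psi_K/F$ is antisymmetric, so it has zero mean on every ball centered at the origin. Equation (13) and the Poincaré inequality give $\Psi_K\to0$ in $L^2_{\rm loc}$. By Eq. (14), $H\psi=0$, and hence $\psi=0$.

Thus $\Gamma^*u\to0$ locally. The identity

$$S^{-1}Tu=J^{-1}Su-\sqrt2\,v\Gamma^*u$$

then shows that $Su$ vanishes as a distribution at $K=0$. So $u=0$, which contradicts the normalization and proves the claim.

By Eq. (12), for every $\sigma'>\sigma$ and small $K$, the form $H(\sigma')$ is negative definite on the space of functions $\Psi_K$. Hence

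$$n(\sigma')\ge n(\sigma)+\dim\mathcal N .\tag{15}$$

At $\sigma=0$, the bound $H(\sigma)[\Psi_K]\le o(1)$ contradicts the claim unless $\mathcal N=\{0\}$. Since $n(0)=0$, Step 2 gives $n=0$ for small $\sigma$.

Steps 2 and 3 show that $\kappa$ is a threshold if and only if $\mathcal N\ne\{0\}$. Steps 1 and 3 bound the number of thresholds below any $\kappa'<\kappa_c$. This proves Theorem 1(a).

### B. Spectrum at large scattering length

Suppose $\kappa$ is not a threshold. By Eq. (11), $H$ has no spectrum in $[-K_0^2,-\nu^2\epsilon^2]$. Since $g-1=O(\epsilon)$, exactly $n$ eigenvalues lie below this interval, and they converge as stated.

Now set $K=\nu\epsilon$, $\Omega=\Gamma-\Gamma^z$ and $U=(T^z)^{-1}\Gamma^z$. Substituting $\Gamma=TU+(\Omega-ZU)$ into Eq. (8) gives

$$\begin{aligned}(H+K^2)^{-1}-(H^z+K^2)^{-1}={}&\Omega^*U+U^*\Omega-U^*ZU\\&+(\Omega-ZU)^*T^{-1}(\Omega-ZU).\end{aligned}\tag{16}$$

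The Cauchy–Schwarz inequality in $k$, together with $|\chi-1|\le C\min(k^2,1)$, gives

$$\|\omega\Gamma^z\|\le1,\qquad\|\Omega\|\le CK^{-1/2},\qquad\|(\Omega h)_r\|\le CK^{-1/2}\|H_0^{\gamma/2}h\| .\tag{17}$$

By Eq. (10), $\|U\|\le CK^{-1}$ and $\|\omega^\gamma U\|\le CK^{\gamma-1}$. Lemma 1 then yields

$$\|ZU\|\le CK^{\gamma-1},\qquad\|U^*ZU\|\le CK^{2\gamma-2}.$$

The first two terms of Eq. (16) are therefore $O(K^{-3/2})$, and the last two are $O(K^{2\gamma-2})$. This proves Eq. (5).

Up to a dilation, $K^2(H^z+K^2)^{-1}$ does not depend on $\epsilon$. Equation (5) thus gives the number and the limits of the remaining eigenvalues.

It remains to obtain the rate in Eq. (4). Let $\psi$ be a normalized universal eigenfunction. It is proportional to $R_0\psi+\Gamma^{z*}U\psi$. Because

$$\int(k^2+\omega^2)^{\gamma-2}d^3k=C\omega^{2\gamma-1},$$

$\psi$ lies in the domain of $H_0^{\gamma/2}$. Scaling gives $\|H_0^{\gamma/2}\psi\|\le CK^\gamma$.

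By Eq. (17), the matrix elements of $K^2U^*\Omega$ between universal eigenfunctions are $O(K^{\gamma+1/2})$, which is $O(K^{2\gamma})$. The first-order eigenvalue shifts caused by $K^2$ times Eq. (16) are therefore $O(\epsilon^{2\gamma})$. Higher orders are bounded by the square of the norm in Eq. (5). This proves Theorem 1(b).

For part (c), choose $\kappa_-<\kappa<\kappa_+$ so that $\kappa$ is the only threshold in $[\kappa_-,\kappa_+]$. Let $j$ be the number of universal levels at or below $e$ at $\kappa_-$. Follow the min-max level of $H$ with index $n(\kappa_-,V)+j+1$, for small $\epsilon$.

- At $\kappa_-$ it lies above $eE_{\rm 2b}$, by part (b).
- At $\kappa_+$ the number $n$ has increased. The level is then either non-universal or close to a universal level with index at most $j$. In both cases it lies below $eE_{\rm 2b}$, since the universal energies decrease strictly with $\kappa$.

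The level is continuous in $\kappa$, so it equals $eE_{\rm 2b}$ in between. Shrinking the interval completes the proof.

The same counting describes the crossing. When $n$ increases by $d$, the level that followed $e_j$ goes over to $e_{j-d}$, or becomes non-universal if $j\le d$. The universal spectrum on the other side is filled by the levels from above.

### C. Potentials with a barrier

A harmonic well enclosed by a barrier is known to favor three-boson binding [16]. We use such a well at a nonzero radius, where the angular cost of antisymmetry is small compared with the radial energy gain.

Choose a smooth function $\theta(r)$ supported in the given shell, with $\theta=z^2/2$ near a radius $r_c>0$, where $z=r-r_c$. Put

$$f_\lambda=fe^{-\lambda\theta},\qquad V_\lambda=\frac{\Delta f_\lambda}{f_\lambda}=V+\lambda^2\theta'^2-\lambda\theta''-2\lambda\theta'\frac{(rf)'}{rf}.\tag{18}$$

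Every $V_\lambda$ is admissible. Near $r_c$ it equals $\lambda^2z^2-\lambda+O(1+\lambda|z|)$.

Let $\zeta=\hat x_1\cdot\hat x_2$ and $\beta=-\sigma\zeta/4$. Consider the trial functions

$$\Psi=\Theta\,\exp\!\Big[-\frac\lambda2\big(z_1^2+z_2^2+2\beta z_1z_2\big)\Big],\qquad\Theta=\mathcal P(\zeta)\,(\hat x_1-\hat x_2)\cdot\hat e,\tag{19}$$

cut off smoothly and symmetrically outside a neighborhood of $z_1=z_2=0$. Here $\hat e$ is the quantization axis and $\mathcal P$ is a polynomial of degree less than an arbitrary fixed integer $d$. These functions are antisymmetric and have $1^-$ symmetry.

The Gaussian restricts $z_i$ to order $\lambda^{-1/2}$. Radial derivatives are of order $\lambda^{1/2}$, while angular derivatives are of order one. At fixed angles, Gaussian integration gives the kinetic energy $\lambda(1+\sigma\zeta\beta)$ and the potential energy $\lambda/(1-\beta^2)-2\lambda$, up to $O(\lambda^{1/2})$. Their sum obeys

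$$\lambda\Big[\sigma\zeta\beta+\frac{\beta^2}{1-\beta^2}\Big]\le-\frac{11}{60}\,\lambda\sigma^2\zeta^2 .\tag{20}$$

The angular weight is $|\Theta|^2(1-\beta^2)^{-1/2}$. The average of $\zeta^2$ is bounded away from zero on the $d$-dimensional trial space, and the errors are uniform on that space. Thus $H$ is negative definite on it for large $\lambda$. Since $d$ is arbitrary, $n(\kappa,V_\lambda)\to\infty$.

By Sec. IV A, $n(\kappa,V_\lambda)$ is finite for each $\lambda$. It is locally constant in $\lambda$ unless $\kappa$ is a threshold of $V_\lambda$. Such values of $\lambda$ must therefore form an unbounded set, which proves Theorem 2.

The universal energies do not depend on $\lambda$. Hence, each time $n$ increases, the counting of Sec. IV B shows that a level cuts through the same universal spectrum. The shape parameter $\lambda$ thus plays the role of the short-range phase of Ref. [3].

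### D. Attractive potentials

Let $V\le0$ and $\epsilon=0$. The zero-energy radial Green function in the partial wave $\ell$ obeys

$$\frac{r_<^{\ell+1}}{(2\ell+1)r_>^\ell}\le\frac{r_<}{2\ell+1},$$

the comparison familiar from Bargmann's bound [17]. The $s$-wave Birman–Schwinger operator has a positive kernel and norm at most one. In the partial wave $\ell$ we therefore have

$$-\Delta+V\ge\varrho_\ell(-\Delta),\qquad\varrho_\ell=\frac{2\ell}{2\ell+1}.$$

Applying this to both fermions, with momenta $p_1$ and $p_2$, gives

$$H\ge\varrho_{\ell_1}p_1^2+\varrho_{\ell_2}p_2^2+2\sigma p_1p_2\,\hat p_1\!\cdot\hat p_2 .\tag{21}$$

At fixed magnitudes $p_1,p_2$, the right side is a matrix in the angular states. We show that it is nonnegative.

The $1^-$ states have $(\ell_1,\ell_2)=(j,j+1)$ or $(j+1,j)$. Call their amplitudes $A_j$ and $B_j$. Standard angular momentum recoupling shows that $\hat p_1\cdot\hat p_2$ connects only $A_j$ to $A_{j+1}$, $B_j$ to $B_{j+1}$, and $A_j$ to $B_j$. The magnitudes are $b_j$ for the first two couplings and $d_j$ for the third, with

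$$b_j=\frac{\sqrt{(j+1)(j+2)}}{2j+3},\qquad d_j=\frac1{(2j+1)(2j+3)} .$$

For $\kappa\le1.3$ we have $\sigma\le13/23$, so $\sigma^2<1/3$. For $j\ge1$ we use

$$4\sigma b_jp_1p_2|A_jA_{j+1}|\le\tfrac45p_1^2|A_{j+1}|^2+5\sigma^2b_j^2p_2^2|A_j|^2,$$

$$4\sigma d_jp_1p_2|A_jB_j|\le\tfrac2{25}\big(p_2^2|A_j|^2+p_1^2|B_j|^2\big),$$

together with the first inequality with $A\leftrightarrow B$ and $p_1\leftrightarrow p_2$. Here $5\sigma^2b_j^2\le5/12$ in general, and $5\sigma^2b_1^2\le2/5$.

For $j\ge2$ the diagonal terms absorb these contributions, because $\varrho_j\ge4/5$ and $\varrho_{j+1}\ge6/7>5/12+2/25$. The coefficient left for $|A_1|^2$ is at least $\frac23(p_1^2+\alpha p_2^2)$, with $\alpha=12/25$. The same holds for $|B_1|^2$ with $p_1\leftrightarrow p_2$.

Minimizing over $A_1$ and $B_1$ leaves a $2\times2$ matrix for $A_0$ and $B_0$. With $t=p_1^2/p_2^2$, its diagonal elements are

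$$\frac23p_2^2\Big(1-\frac{2\sigma^2t}{t+\alpha}\Big),\qquad\frac23p_1^2\Big(1-\frac{2\sigma^2}{1+\alpha t}\Big).$$

Both are positive, and the off-diagonal element has magnitude $2\sigma p_1p_2/3$. The determinant is a positive multiple of

$$\alpha(1-3\sigma^2)(t-1)^2+t\big[(1-2\sigma^2+\alpha)^2-\sigma^2(1+\alpha)^2\big].\tag{22}$$

For $\sigma\le13/23$ we have $1-2\sigma^2+\alpha>0.841$ and $\sigma(1+\alpha)<0.837$. Thus Eq. (22) is positive and $H\ge0$, which proves Theorem 3.

## V. Conclusion

We have studied two identical fermions and a third particle with local pair potentials near their first $s$-wave resonance, for $0<\kappa<\kappa_c$. We proved that

(i) each potential has a discrete set of mass ratios at which non-universal trimers become bound;

(ii) these are exactly the mass ratios at which the zero-energy Faddeev equation has a solution in $\mathcal K$, and a level cuts through the universal spectrum at each of them;

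(iii) at every other mass ratio the universal energies are recovered, with relative error $O((r_0/a_s)^\mu)$ for every $\mu<\min(1,2s)$;

(iv) pair forces alone can place a threshold at any mass ratio, including $\kappa=1$, and can bind arbitrarily many non-universal trimers; and

(v) for $\kappa\le1.3$, binding even one requires the potential to have a repulsive part.

Several questions remain open. We have not treated other angular momentum sectors, deeply bound dimers, or heavy-heavy forces. We have not derived the line shape within a crossing, or excluded an accumulation of thresholds at $\kappa_c$. The value $1.3$ is a sufficient bound and lies far below the Gaussian threshold $12.314$ of Ref. [10]. The lowest threshold attainable with an attractive central potential is not known.
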